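\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator\dv{div}
\DeclareMathOperator*\res{res}

\title{Circulant MDS Matrices of Arbitrary Order\\ from the Elliptic Frobenius Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We carry the Toeplitz form of the elliptic Frobenius determinant over to finite fields and obtain explicit circulant matrices of every order $n$ all of whose minors are nonzero (circulant MDS matrices). They exist over every field with at least $(n+1)^2$ elements. For $n=2^k$ they exist over $\F_{2^e}$ for all $e\ge k+2$, whereas $e\le k$ is impossible. In particular, the orders $16$, $32$ and $64$ occur over $\F_{256}$. For odd $n$ we also obtain orthogonal matrices. The known Cauchy circulants correspond to degenerate curves.
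\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 94B27; 15B05; 11G20; 33E05; 94A60

\section{Introduction}

The purpose of this paper is to solve the problem of constructing circulant MDS matrices of an arbitrary order over small finite fields. A matrix is called MDS if none of its minors vanishes. Circulant MDS matrices over $\F_{256}$ form the diffusion layers of the AES (order~4) and of Whirlpool (order~8). Matrices of this kind are usually found by computer search \cite{LS}, which soon becomes hopeless, because a matrix of order $n$ has $\binom{2n}{n}-1$ minors. For the same reason, a generic choice of the entries is guaranteed to work only in exponentially large fields. The lack of a direct construction for arbitrary orders is a well-known gap in the subject (see, e.g., the survey \cite{GPRS}, and \cite{CLa} for more recent work).

The classical algebraic source of MDS matrices is the Cauchy determinant. Over a field $\F_q$ of characteristic $p$ it gives circulants only if $n$ divides $q\pm1$ or $n=p$ (see \cite{RL} and Section~\ref{s:deg}). This excludes the orders $4,8,16,\dots$ in characteristic two, which are the ones needed in practice. For these orders direct constructions were known for other symmetry types, such as dyadic \cite{Be} and $\theta$-circulant \cite{CL} matrices.

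Our starting point is an idea of Tsujimoto and Zhedanov \cite{TZ}. They place the nodes of the elliptic Frobenius determinant \cite{Fr} on two arithmetic progressions with a common step. The matrix becomes Toeplitz, while its minors remain Frobenius determinants and hence factorize. In \cite{TZ} the step is incommensurable with the periods, and the minors give biorthogonal polynomials with a dense point spectrum. We take the step to be a point of finite order on an elliptic curve over $\F_q$. The matrix then closes up into a circulant, and one condition on the parameters makes all its minors nonzero. This gives circulant MDS matrices
\begin{itemize}
\item of order $p^k$ over $\F_{p^e}$ for all $e\ge k+2$ (Proposition~\ref{p:power});
\item of any order $n$ over every $\F_q$ with $q\ge(n+1)^2$, and over some prime field of size $O(n^{10/9+\delta})$ (Propositions~\ref{p:all} and~\ref{p:prime});
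\item of any odd order $n$, with the additional property $MM^T=I$, over every $\F_q$ with $q\ge4n^2$ (Proposition~\ref{p:orth}).
\end{itemize}
No matrix of order $p^k$ exists for $e\le k$. Thus for $n=2^k$, $k\ge2$, the existence question is decided for all binary fields except $\F_{2n}$, which we leave open. We know of no earlier circulant MDS matrix of order $16$ over $\F_{256}$; below we write one down over the smaller field $\F_{64}$.

The codes associated with our matrices are elliptic codes. It is classical that the MDS property of such a code is a subset sum condition on the curve, and that cosets of a subgroup satisfy it (see, e.g., \cite{Mu,Ch,CHHZ}). Quasi-cyclic elliptic MDS codes are considered in \cite{KM}. The device of replacing $\F_q^*$ by an elliptic curve, in order to have a subgroup of a prescribed order, is familiar from \cite{Le,CoL,BCKL}. What we add is the circulant form and the existence results listed above.

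\section{Circulant MDS matrices and their basic properties}\label{s:basic}

Everywhere $n\ge2$ and $q=p^e$, where $p$ is a prime. A circulant matrix of order $n$ has the form
\[
M=(c_{j-i})_{i,j=0,\dots,n-1},\qquad c_{j+n}=c_j .
\]
A matrix $M$, not necessarily square, is MDS if all its square submatrices are nonsingular. Equivalently, the code with generator matrix $(I\,|\,M)$ attains the Singleton bound \cite[Chapter~11]{MS}. For a circulant $M$ this is a double circulant code of length $2n$, dimension $n$ and distance $n+1$.

We recall two elementary obstructions. Let $M$ be a circulant MDS matrix over $\F_q$. The minors of orders 1 and 2 in its first two rows show that the $n$ ratios $c_j/c_{j-1}$ are nonzero and distinct. Hence
\begin{equation}\label{lower}
q>n .
\end{equation}

Next, let $n$ be even, and let $s_0$, $s_1$ be the sums of the $c_j$ over even and over odd $j$ modulo $n$. The submatrix formed by the even rows and the even columns has all row sums equal to $s_0$, so $s_0\ne0$. Taking the odd columns instead, we get $s_1\ne0$. The vectors $(1,1,\dots,1)$ and $(1,-1,\dots,1,-1)$ are eigenvectors of both $M$ and $M^T$, with eigenvalues $s_0+s_1$ and $s_0-s_1$. If $MM^T=I$, then $(s_0\pm s_1)^2=1$ and so $4s_0s_1=0$. Thus for odd $q$ an orthogonal circulant MDS matrix must have odd order. See \cite{GR,CL} for nonexistence results of this type.

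\section{Frobenius determinant over an arbitrary field}

In terms of the Weierstrass sigma function, the Frobenius formula \cite{Fr} reads
\begin{equation}\label{frob}
\det\left(\frac{\sigma(v_j-u_i+\beta)}{\sigma(v_j-u_i)\,\sigma(\beta)}\right)_{i,j=1}^r
=\frac{\sigma\big(\sum v_j-\sum u_i+\beta\big)}{\sigma(\beta)}\,
\frac{\prod_{i<j}\sigma(u_i-u_j)\,\sigma(v_j-v_i)}{\prod_{i,j}\sigma(v_j-u_i)} .
\end{equation}
If the nodes are distinct modulo the periods, only the first factor on the right can vanish. This is the consequence that we need. Since there is no sigma function over a finite field, we derive it by the usual Riemann--Roch argument.

Let $E$ be an elliptic curve over a field $\F$, with Weierstrass coordinates $x$, $y$ and zero element $O$. All points below belong to $E(\F)$, and all functions to $\F(E)$. We use the following standard facts (see, e.g., \cite{Si}). A divisor $\sum n_P(P)$ is the divisor of a function if and only if $\sum n_P=0$ and $\sum n_PP=O$. This function is unique up to a factor from $\F^*$. If $\deg D>0$, then the space
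\[
L(D)=\{f:\dv f+D\ge0\}\cup\{0\}
\]
has dimension $\deg D$.

Fix a point $B\ne O$. For a point $P$ let $\phi_P$ be any function with
\begin{equation}\label{phi}
\dv\phi_P=(P+B)-(P)-(B)+(O).
\end{equation}
Let $P_1,\dots,P_r,Q_1,\dots,Q_r$ be $2r$ distinct points with $Q_j\ne O,B$. Over $\mathbb C$ the matrix $\big(\phi_{P_i}(Q_j)\big)$ differs from the one in \eqref{frob} only by nonzero row and column factors, the points $P_i$, $Q_j$, $B$ corresponding to $u_i$, $v_j$, $-\beta$.

Consider the divisor $D=(B)-(O)+\sum_i(P_i)$ of degree $r$. By \eqref{phi},
\[
\dv\phi_{P_l}+D=(P_l+B)+\sum_{i\ne l}(P_i).
\]
This divisor is effective. It contains $P_i$ for every $i\ne l$, but it does not contain $P_l$, because $B\ne O$. Thus $\phi_{P_l}\in L(D)$, and $\phi_{P_l}$ lies in the subspace $L(D-(P_i))$ exactly when $l\ne i$. It follows that the $r$ functions $\phi_{P_l}$ are linearly independent, and so they form a basis of $L(D)$.

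The points $Q_j$ are outside the support of $D$. Therefore $\det\big(\phi_{P_i}(Q_j)\big)$ vanishes if and only if $L\big(D-\sum_j(Q_j)\big)\ne\{0\}$. The divisor $D-\sum_j(Q_j)$ has degree zero, so this happens if and only if it is principal. We arrive at

\begin{proposition}\label{p:frob}
Let $B\ne O$, and let $P_1,\dots,P_r,Q_1,\dots,Q_r$ be distinct points with $Q_j\ne O,B$. Then
\[
\det\big(\phi_{P_i}(Q_j)\big)_{i,j=1}^r=0\quad\Longleftrightarrow\quad\sum_jQ_j-\sum_iP_i=B .
\]
\end{proposition}

\section{Circulant matrices from the Frobenius determinant}\label{s:circ}

Following \cite{TZ}, we now put the nodes on two arithmetic progressions. Let $W$ be a point of order $n$ and $H=\langle W\rangle$. Assume that a subgroup $\Gamma$ and points $A$, $B$ are chosen so that
\begin{equation}\label{chain}
H\subset\Gamma\subset E(\F),\qquad A\in\Gamma\setminus H,\qquad B\in E(\F)\setminus\Gamma .
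\end{equation}
In particular $B\ne O,\pm W$.

The moments in \cite{TZ} are values of a function which is only quasi-periodic. However, the ratio of two consecutive moments is an elliptic function, and this ratio makes sense over any field. Let $\lambda$ be the slope of the line through $W$ and $B$, and put
\begin{equation}\label{g}
g=\frac1\mu\cdot\frac{y-y_W-\lambda(x-x_W)}{x-x_{W+B}},\qquad \dv g=(W)+(B)-(W+B)-(O),
\end{equation}
where $\mu\in\F^*$ is a constant. The function $g$ is finite and nonzero on $\Gamma\setminus H$. Hence the relations
\begin{equation}\label{c}
c_0=1,\qquad c_j=g(A+jW)\,c_{j-1},\qquad j\in\Z,
\end{equation}
define a sequence in $\F^*$.

The divisor of the function
\begin{equation}\label{kappa}
\kappa(g)=\prod_{h\in H}g(u+h),\qquad u\in E,
\end{equation}
telescopes to zero. So $\kappa(g)$ is a constant from $\F^*$, and $c_{j+n}=\kappa(g)\,c_j$. We call $g$ \emph{normalized} if $\kappa(g)=1$. In this case $M=(c_{j-i})$ is a circulant of order $n$.

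To find its minors, put $\phi_O=1$ and
\begin{equation}\label{phii}
\phi_{iW}(u)=\prod_{l=0}^{i-1}g(u-lW)^{-1},\qquad i=1,\dots,n-1 .
\end{equation}
The divisor of this product telescopes to $(iW+B)-(iW)-(B)+(O)$, in agreement with \eqref{phi}. From \eqref{c} we get
\begin{equation}\label{entry}
c_{j-i}=c_j\,\phi_{iW}(A+jW).
\end{equation}
Thus, up to nonzero column factors, every square submatrix of $M$ is of the type considered in Proposition~\ref{p:frob}. Its points $P_i$ lie in $H$ and its points $Q_j$ lie in $A+H\subset\Gamma\setminus H$, so the hypotheses hold. The minor with rows $i_1,\dots,i_r$ and columns $j_1,\dots,j_r$ therefore vanishes only if
\[
rA+(j_1+\dots+j_r-i_1-\dots-i_r)W=B .
\]
This is impossible, since the left side belongs to $\Gamma$. We have proved

\begin{proposition}\label{p:circ}
Assume \eqref{chain}, and let the function \eqref{g} be normalized. Then the entries \eqref{c} form a circulant MDS matrix of order $n$ over $\F$.
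\end{proposition}

\section{Choice of the elliptic curve}\label{s:curve}

From now on $\F=\F_q$, and we write
\[
d=\gcd(n,q-1).
\]
Dividing $g$ by a constant divides $\kappa(g)$ by the $n$th power of this constant. So $g$ can be normalized exactly when $\kappa(g)$ is an $n$th power in $\F_q^*$, or, equivalently, a $d$th power. For $d=1$ there is no condition. In general we claim that
\begin{equation}\label{tate}
g\ \text{can be normalized if}\ B=dP\ \text{for some}\ P\in E(\F_q).
\end{equation}
This is an instance of the bilinearity of the Tate pairing \cite{FR}, but it is easy to check directly. Take functions $g_1$ and $f$ with
\[
\dv g_1=(W)+(P)-(W+P)-(O),\qquad \dv f=(B)-d\,(P)+(d-1)(O).
\]
Comparison of the divisors gives $g(u)=a\,g_1(u)^d\,f(u)/f(u-W)$ with $a\in\F_q^*$. In the product \eqref{kappa} the factors $f$ cancel, and $\kappa(g_1)$ is again a constant from $\F_q^*$. Hence $\kappa(g)=a^n\kappa(g_1)^d$ is a $d$th power, which proves \eqref{tate}.

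Let us call an integer $N$ \emph{admissible} for $q$ if
\begin{equation}\label{adm}
|q+1-N|\le2\sqrt q,\qquad N\not\equiv1\pmod p .
\end{equation}
For every admissible $N$ there is an elliptic curve over $\F_q$ whose group of rational points is cyclic of order $N$. The existence of a curve with $N$ points is the theorem of Deuring and Waterhouse \cite{Wa}. That the group can be taken cyclic was proved by R\"uck \cite{Ru} and Voloch \cite{Vo}.

Suppose that $N=n\ell m$ is admissible, and let $P$ generate the group of such a curve. Put
\[
A=mP,\qquad W=\ell A,\qquad B=dP,\qquad \Gamma=\langle A\rangle .
\]
Then $W$ has order $n$, and $A\notin H$ if $\ell\ge2$. The subgroup $\Gamma$ has index $m$, so $B\notin\Gamma$ if $m$ does not divide $d$. By \eqref{tate} and Proposition~\ref{p:circ} we obtain

\begin{proposition}\label{p:crit}
Suppose that $N=n\ell m$ is admissible for $q$, where $\ell\ge2$ and $m$ does not divide $\gcd(n,q-1)$. Then there is a circulant MDS matrix of order $n$ over $\F_q$.
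\end{proposition}

\noindent{\bf Remark.} The curve, the point $P$ and the constant $\mu$ can be found in time polynomial in $q$ by listing all possibilities. After this, the entries \eqref{c} take $O(n)$ field operations. No minor has to be tested.

\section{Orders equal to a power of the characteristic}

Let $n=p^k$, $k\ge1$, so that $d=1$. The number $N=q$ is always admissible. If $e\ge k+2$, then Proposition~\ref{p:crit} applies with $\ell=p^{e-k-1}$ and $m=p$. Together with \eqref{lower}, this gives

\begin{proposition}\label{p:power}
A circulant MDS matrix of order $p^k$ over $\F_{p^e}$ exists for every $e\ge k+2$ and does not exist for $e\le k$. In particular, for $n=2^k$ the smallest binary field carrying such a matrix has $2n$ or $4n$ elements.
\end{proposition}

As an example, take $n=16$ and $\F_{64}=\F_2(\xi)$, where $\xi^6=\xi+1$. On the curve $y^2+xy=x^3+\xi^4$ consider the points
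\[
B=(\xi^{23},\xi^{30}),\qquad A=2B=(\xi^{32},\xi^{11}),\qquad W=4B=(\xi^{13},\xi^{58}).
\]
Doubling acts on the abscissa by $x\mapsto x^2+\xi^4x^{-2}$, which gives
\[
\xi^{23}\mapsto\xi^{32}\mapsto\xi^{13}\mapsto\xi^{49}\mapsto\xi\mapsto0 .
\]
The point with $x=0$ has order 2. So $B$ has order 64, and \eqref{chain} holds with $\Gamma=\langle A\rangle$. The normalized function \eqref{g} is
\[
g=\xi^{-24}\,\frac{y+\xi^{60}x+\xi^{18}}{x+\xi^{34}},
\]
and \eqref{c} gives
\[
(\log_\xi c_0,\dots,\log_\xi c_{15})=(0,14,59,31,0,58,21,43,27,12,35,25,16,5,18,54).
\]
By Proposition~\ref{p:circ}, all $601\,080\,389$ minors of this circulant are nonzero.

The construction extends to block matrices. Let $E(\F_q)$ be cyclic of order $q$ with generator $B$, let $\Gamma$ be its subgroup of index $p$, and assume that $(a+b)n\le q/p$, where $a,b\ge1$. Take $W\in\Gamma$ of order $n$ and a normalized $g$. Choose points $U_1=O,U_2,\dots,U_a$, $V_1,\dots,V_b$ in distinct cosets of $H$ in $\Gamma$, and let $c^{(t)}_j$ be the sequence \eqref{c} with $A=V_t$.

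By \eqref{phi} we may take $\phi_{U_s+iW}(u)=\phi_{U_s}(u-iW)\,\phi_{iW}(u)$. Then \eqref{entry} shows that
\[
c^{(t)}_j\,\phi_{U_s+iW}(V_t+jW)=c^{(t)}_{j-i}\,\phi_{U_s}\big(V_t+(j-i)W\big).
\]
For fixed $s$, $t$ the right side is a circulant in $i$, $j$. All the nodes lie in $\Gamma$, so Proposition~\ref{p:frob}, applied to the left side, shows that the matrix with rows $(s,i)$ and columns $(t,j)$ is MDS. Hence we have

\begin{proposition}
Let $n=p^k$ and $(a+b)n\le q/p$, where $a,b\ge1$. Then there is an MDS matrix over $\F_q$ consisting of $a\times b$ circulant blocks of order $n$. It defines a quasi-cyclic MDS code of length $(a+b)n$ and dimension $an$.
\end{proposition}

\section{Matrices of arbitrary order}

Now let $n$ be arbitrary, and assume that $q\ge(n+1)^2$.

If $n$ divides $q-1$, no curve is needed. Take $\zeta\in\F_q^*$ of order $n$ and $a\in\F_q^*\setminus\langle\zeta\rangle$. Then
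\begin{equation}\label{cauchy}
c_{j-i}=\frac1{1-a\zeta^{j-i}}=\frac{\zeta^i}{\zeta^i-a\zeta^j}
\end{equation}
is, up to row factors, a Cauchy matrix with distinct nodes, and so it is MDS.

Otherwise $d\le n/2$. The $4n$ consecutive integers $q+2-2n,\dots,q+1+2n$ satisfy the inequality in \eqref{adm}, and two of them are multiples of $2n$. If $p$ divides $2n$, both multiples are admissible. If not, they are incongruent modulo $p$, so at least one is admissible. Write it as $N=2nm$. Then
\[
m\ge\frac{q+2-2n}{2n}\ge\frac{n^2+3}{2n}>d ,
\]
and Proposition~\ref{p:crit} applies with $\ell=2$. This proves

\begin{proposition}\label{p:all}
For every $n\ge2$ and every prime power $q\ge(n+1)^2$ there is a circulant MDS matrix of order $n$ over $\F_q$.
\end{proposition}

In a particular field Proposition~\ref{p:crit} usually gives more. If $q$ is even, then $d$ is odd and we can take $m=2$. For $q=256$ the admissible numbers are the even numbers from 226 to 288. It is therefore enough that $113\le n\ell\le144$ for some $\ell\ge2$. This range consists of 32 consecutive integers, so a suitable $\ell$ exists for all $n\le32$. Adding the orders which come from $\ell=4,3,2$, we find

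\begin{proposition}
Over $\F_{256}$ there are circulant MDS matrices of all orders $n$ with
\[
2\le n\le36,\qquad 38\le n\le48,\qquad 57\le n\le72 .
\]
\end{proposition}

If we are free to choose the field, its size can be brought close to the lower bound \eqref{lower} for every $n$. We use the theorem of Heath-Brown \cite{HB}: for each $\varepsilon>0$,
\begin{equation}\label{hb}
\sum_{\substack{p_i\le X\\ p_{i+1}-p_i\ge\sqrt{p_i}}}(p_{i+1}-p_i)=O_\varepsilon\big(X^{3/5+\varepsilon}\big),
\end{equation}
where $p_i$ is the $i$th prime.

Fix $0<\delta<1/2$, let $n$ be large, and put $K=\lceil n^{1/9+\delta}\rceil$, $X=4nK$. Since $n$ has $n^{o(1)}$ divisors, at least $K/2$ integers $m\in(K,2K]$ do not divide $n$. For each of them put $N=2nm$ and consider the interval $(N,N+\sqrt N\,]$. These intervals are disjoint, because $\sqrt X<2n$.

Suppose that none of them contains a prime. Then each lies inside one of the gaps counted in \eqref{hb}, and the sum \eqref{hb} is at least $(K/2)\sqrt{X/2}$. This gives $K=O_\varepsilon\big((nK)^{1/10+\varepsilon}\big)$, which is false for small $\varepsilon$ and large $n$.

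So one of the intervals contains a prime $p$, and $p\le2X$. We have $0<p+1-N\le2\sqrt p<p$, so $N$ is admissible for $q=p$. Moreover, $m$ does not divide $d$, since $d$ divides $n$. Applying Proposition~\ref{p:crit} with $\ell=2$, and Proposition~\ref{p:all} for the finitely many remaining $n$, we obtain

\begin{proposition}\label{p:prime}
For every $\delta>0$ and every $n\ge2$ there is a prime $p=O_\delta\big(n^{10/9+\delta}\big)$ such that $\F_p$ carries a circulant MDS matrix of order $n$.
\end{proposition}

\section{Orthogonality property}

Return to the setting of Proposition~\ref{p:circ}, and assume in addition that $n$ is odd and
\begin{equation}\label{orthcond}
2B=nA .
\end{equation}
By \eqref{orthcond} there is a function $\rho$ with
\[
\dv\rho=2(B)-2(O)+\sum_{h\in H}\big[(h)-(A+h)\big].
\]
It has a simple pole at each point of $A+H$. The quotient $\rho(u)/\rho(u-W)$ has the same divisor as $g^2$, so it equals $\epsilon g(u)^2$ for some $\epsilon\in\F_q^*$. Taking the product over the translates by $H$, we find $\epsilon^n=1$. Hence $\epsilon^{(n+1)/2}g$ is also normalized. Using it in place of $g$, we may assume that
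\begin{equation}\label{rho}
\rho(u)=g(u)^2\rho(u-W).
\end{equation}

Let $\omega$ be a nonzero translation invariant differential on $E$; it has neither zeros nor poles. Denote by $R_j$ the residue of $\rho\,\omega$ at $A+jW$. Relations \eqref{rho} and \eqref{c} give $R_j=c_j^2R_0$, and $R_0\ne0$.

For $1\le i\le n-1$ we have
\[
\dv(\rho\,\phi_{iW})=(B)+(iW+B)-(O)-(iW)+\sum_{h\in H}\big[(h)-(A+h)\big].
\]
Here $O$ and $iW$ are distinct points of $H$, so the only poles are the points of $A+H$. The residue theorem and \eqref{entry} yield
\[
0=\sum_{j=0}^{n-1}R_j\,\phi_{iW}(A+jW)=R_0\sum_{j=0}^{n-1}c_jc_{j-i}.
\]
Thus $MM^T$ is a scalar matrix. The vector $(1,\dots,1)$ is an eigenvector of $M$ and $M^T$ with eigenvalue $s=c_0+\dots+c_{n-1}$, and $s\ne0$ because $M$ is nonsingular. Hence $MM^T=s^2I$, and $M/s$ is orthogonal.

It remains to choose the parameters. Let $q\ge4n^2$. The $8n$ consecutive integers $q+2-4n,\dots,q+1+4n$ satisfy the inequality in \eqref{adm}. As in the previous section, one of the two multiples of $4n$ among them is admissible. In the corresponding cyclic group take $W$ of order $n$, $B$ of order $4$, and $A=2B$. The group $\Gamma=\langle A,W\rangle$ has order $2n$, so \eqref{chain} holds. Since $n$ and $d$ are odd, we have $nA=A=2B$ and $B=d(\pm B)$. So \eqref{orthcond} holds and \eqref{tate} applies. Taking into account the obstruction from Section~\ref{s:basic}, we have

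\begin{proposition}\label{p:orth}
Let $q\ge4n^2$. If $n$ is odd, there is an orthogonal circulant MDS matrix of order $n$ over $\F_q$. For odd $q$, such a matrix exists if and only if $n$ is odd.
\end{proposition}

\noindent{\bf Remark.} The row permutation $i\mapsto-i$ turns $M/s$ into the matrix $(c_{i+j}/s)$, which is symmetric and orthogonal, and therefore equal to its inverse. This gives the involutory left-circulant MDS matrices of \cite{LS} in every odd order. If $-1=\iota^2$ in $\F_q$, then $(I\,|\,\iota M/s)$ generates a self-dual double circulant MDS code.

\section{Degenerate limits and Cauchy circulants}\label{s:deg}

When the curve acquires a node, its group becomes a one-dimensional torus, with $q-1$ or $q+1$ rational points. This is the trigonometric limit of \eqref{frob}, and the matrices \eqref{cauchy} belong to it. When the curve acquires a cusp, the group becomes additive and $\sigma(u)=u$. The moments are then $c_j=\beta^{-1}+1/(a+j)$, as in the rational limit of \cite{TZ}. In characteristic $p$ they have period $p$. For $\beta=\infty$ and $a\notin\F_p$ they form a Cauchy circulant of order $p$.

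Let us verify that Cauchy matrices give no other orders (cf.\ \cite{RL}). A generalized Cauchy matrix has entries
\[
M_{ij}=\frac{a_ib_j}{\det(x_i,y_j)},
\]
where $a_i,b_j\in\F_q^*$ and the vectors $x_i,y_j\in\F_q^2$ represent $2n$ distinct points of the projective line. These are exactly the matrices for which $(I\,|\,M)$ generates a generalized, possibly extended, Reed--Solomon code \cite{RS}.

The quantity $M_{ij}M_{i'j'}/(M_{ij'}M_{i'j})$ is a cross-ratio of the points $x_i$, $x_{i'}$, $y_j$, $y_{j'}$. If $M$ is circulant, it does not change when all four indices are increased by 1 modulo $n$. Let $T\in PGL_2(\F_q)$ send $x_0,x_1,y_0$ to $x_1,x_2,y_1$. The cross-ratios of $x_0,x_1,y_0,y_j$ show that $Ty_j=y_{j+1}$ for all $j$. Those of $x_0,x_i,y_0,y_1$ then show that $Tx_i=x_{i+1}$ for all $i$. So $T^n$ fixes at least four points, and $T$ has order $n$. But the order of an element of $PGL_2(\F_q)$ either equals $p$ or divides $q\pm1$.

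For all other $n$, therefore, the codes constructed in this paper are not Reed--Solomon codes. This also bears on the case $e=k+1$ left open by Proposition~\ref{p:power}. For $k=1$ a matrix exists, namely the Cauchy circulant above. For $p=2$ and $k\ge2$, a matrix would give an MDS code of length $q$ and dimension $q/2$ which is not of Reed--Solomon type. We expect that there is no such matrix, but we have no proof.

\end{document}
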